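\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Zl}{\mathbf{Z}_\ell}
\newcommand{\Ql}{\mathbf{Q}_\ell}
\newcommand{\Zlb}{\overline{\mathbf{Z}}_\ell}
\newcommand{\Qlb}{\overline{\mathbf{Q}}_\ell}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Un}{\mathrm{U}}
\newcommand{\CU}{{}^C\mathrm{U}}
\newcommand{\Frob}{\mathrm{Frob}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Gal}{Gal}

\title{Pfaffians and the oddness of limits of Galois representations}
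\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\pi$ be a $C$-algebraic cuspidal automorphic representation of a unitary group that is a discrete series or a non-degenerate limit of discrete series at each infinite place. Berger and Weiss proved that the Galois representation of $\pi$ lifts to the $C$-group, with complex conjugations acting as Buzzard and Gee predict. We deduce their theorem from the same automorphic input using only linear algebra. We show that oddness is equivalent to an explicit polynomial identity in the trace, so that it passes through congruences. Neither Lafforgue pseudocharacters nor invariant theory is needed.
\end{abstract}

\section{Introduction}

The Galois representation of a weight one modular form is built from congruences with forms of higher weight. Its oddness survives this construction because it is expressed by an equation, $\tr\rho(c)=0$. In this paper, we find equations that do the same job for unitary groups. They give a short proof of the following theorem of Berger--Weiss \cite[Theorem 1.1]{BW}. The notation is recalled in Section~\ref{prelims}.

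\begin{theorem}\label{main}
Let $F/F^+$ be a CM extension and let $n=a+b$. Suppose that $\pi$ is a $C$-algebraic cuspidal automorphic representation of $\Un(a,b)(\A_{F^+})$, unramified at the prime $\ell$, and that each archimedean component of $\pi$ is a discrete series or a non-degenerate limit of discrete series. Then there is a continuous homomorphism
\[R_\pi:G_{F^+}\to\CU(a,b)(\Qlb)\]
with the following properties.
\begin{enumerate}
\item $R_\pi$ is a section of the projection to $G_{F^+}$, and $d\circ R_\pi$ is the cyclotomic character $\epsilon$.
\item If $v$ lies above a prime $p\ne\ell$ at which $F$ and $\pi$ are unramified, then $R_\pi$ is unramified at $v$, and $(R_\pi|_{W_{F_v^+}})^{\mathrm{ss}}$ is conjugate to $r_{\pi_v}\hat\xi(|\cdot|^{1/2})$.
\item For every complex conjugation $c'\in G_{F^+}$, the element $R_\pi(c')$ lies in the conjugacy class predicted by \cite[Conjecture 5.3.4]{BG}, which is that of $(\Phi^{-1},\sqrt{-1})c'$.
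\end{enumerate}
\end{theorem}

\subsection{The sign as a condition on the trace}

Goldring--Koskivirta \cite{GK} attach to $\pi$ a representation $\rho_\pi:G_F\to\GL_n(\Qlb)$. Fix a complex conjugation $c\in G_{F^+}$, put $g^c=cgc$, and extend
\[g^*=\epsilon(g)^{1-n}\,(g^c)^{-1}\qquad(g\in G_F)\]
linearly to an anti-involution of the group algebra $\Qlb[G_F]$. We call a representation $\rho$ of $G_F$ \emph{odd} if, in some basis, $\rho(x^*)=\rho(x)^t$ for all $x$. For irreducible $\rho$, this means that the sign of Bella\"iche--Chenevier \cite{BC} is $+1$. The substance of Theorem~\ref{main} is that $\rho_\pi$ is odd.

For $\rho$ of dimension $n$ and $z\in\Qlb[G_F]$, let $P_\rho(z)$ be the coefficient of $X^n$ in the power series
\begin{equation}\label{sqrt}
\det\bigl(1-X\rho(z)\bigr)^{1/2}=\exp\Bigl(-\frac12\sum_{k\ge1}\tr\rho(z^k)\frac{X^k}{k}\Bigr).
\end{equation}
It is a polynomial in $\tr\rho(z),\dots,\tr\rho(z^n)$ whose coefficients are rational and depend only on $n$.

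\begin{theorem}\label{criterion}
Let $\rho:G_F\to\GL_n(\Qlb)$ be semisimple, with $\rho^c\simeq\rho^\vee\otimes\epsilon^{1-n}$. Then $\rho$ is odd if and only if
\begin{equation}\label{identity}
P_\rho\bigl((x-x^*)(y-y^*)\bigr)=0\qquad\text{for all }x,y\in\Zl[G_F].
\end{equation}
\end{theorem}

For example, when $n=2$ the identity reads $(\tr\rho(z))^2=2\tr\rho(z^2)$ for $z=(x-x^*)(y-y^*)$.

\subsection{Our method}

In regular weight, oddness follows from \cite{BC}. The congruences of \cite{GK} show that any polynomial relation among traces that holds in regular weight also holds for $\rho_\pi$. Hence $\rho_\pi$ satisfies \eqref{identity}, and so is odd. Theorem~\ref{criterion} itself comes from two observations. If $A$ and $B$ are skew-adjoint for a symmetric form, then $\det(1-XAB)$ is the square of a Pfaffian. If the form is alternating, then this determinant can be $1+X$.

Berger and Weiss also start from \cite{BC} and \cite{GK}, and the plan of carrying the sign through these congruences is theirs. To do so, they compute generators over $\mathbf Z$ for the invariants of tuples in the $C$-group, repeat the construction of \cite{GK} with Lafforgue pseudocharacters, and apply Lafforgue's reconstruction theorem. Theorem~\ref{criterion} makes these three steps unnecessary.

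An earlier specialisation result for the sign is proved in \cite[\S2.3]{BC}, using the same anti-involution. It concerns residually multiplicity-free representations over a discrete valuation ring. Here $\rho_\pi$ may have repeated constituents, and the congruences are only with Hecke algebras. The idea of recording a duality by a square root of the determinant underlies the symplectic determinant laws of Moakher--Quast \cite{MQ}, which build on work of Procesi \cite{Pr}. That $\det(1-XAB)$ is a square for skew-symmetric $A$ and $B$ is classical; see \cite{Dr}.

\section{Preliminaries}\label{prelims}

\subsection{Notation}

We identify $\Qlb$ with $\C$, and write $G_K$ and $W_K$ for absolute Galois groups and Weil groups. Frobenius elements are geometric, so that $\epsilon$ agrees with the norm $|\cdot|$ on the Weil group of a finite place not dividing $\ell$. A place of $F^+$ or $F$ is \emph{good} for $\pi$ if it lies above a prime $p\neq\ell$ at which $F$ and $\pi$ are unramified.

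\subsection{Unitary groups and the $C$-group}

Let $\Un(a,b)$ be the unitary group over $F^+$ of the hermitian form $\mathrm{diag}(I_a,-I_b)$ on $F^n$. Let $\Phi$ be the matrix with $\Phi_{ij}=(-1)^{i+1}\delta_{i,n+1-j}$, so that $\Phi^t=(-1)^{n-1}\Phi$. By \cite[Proposition 5.3.3]{BG}, the $C$-group is
\[\CU=H\rtimes G_{F^+},\qquad H=(\GL_n\times\GL_1)/\langle((-1)^{n-1}I,-1)\rangle,\]
where $G_F$ acts trivially and the other elements act by $(g,\mu)\mapsto(\Phi g^{-t}\Phi^{-1},\mu)$. It contains the $L$-group $\GL_n\rtimes G_{F^+}$ and the image of the central cocharacter $\hat\xi(\mu)=(I,\mu)$. Conjugacy in $\CU$ always means conjugacy by $H(\Qlb)$, or equivalently by $\GL_n(\Qlb)$. Put
\[d\bigl((g,\mu)\gamma\bigr)=\mu^2\quad(\gamma\in G_{F^+}),\qquad \pr\bigl((g,\mu)\gamma\bigr)=g\mu^{1-n}\quad(\gamma\in G_F).\]
Then $(\pr,d):H\to\GL_n\times\GL_1$ is an isomorphism. For $\gamma\notin G_F$ and $h\in\GL_n$, direct computation gives
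\begin{align}
\bigl((A\Phi^{-1},\mu)\gamma\bigr)^2&=(AA^{-t},-\mu^2)\gamma^2,\label{square}\\
h\cdot(A\Phi^{-1},\mu)\gamma\cdot h^{-1}&=(hAh^t\Phi^{-1},\mu)\gamma.\label{conj}
\end{align}
If $v$ is good or archimedean, let $r_{\pi_v}$ be the Langlands parameter of $\pi_v$, normalised as in \cite[\S2]{BG}, and put $\tilde r_v=r_{\pi_v}\hat\xi(|\cdot|^{1/2}):W_{F_v^+}\to\CU(\Qlb)$.

\subsection{Galois representations and congruences}\label{inputs}

We call a cuspidal representation of $\Un(a,b)(\A_{F^+})$ \emph{regular} if it is a discrete series at infinity and, when $ab\ne0$, the corresponding algebraic representation has regular highest weight.

\begin{theorem}[{\cite[Theorem 10.5.3]{GK}}]\label{existence}
Let $\pi$ be regular or as in Theorem~\ref{main}. There is a continuous semisimple representation $\rho_\pi:G_F\to\GL_n(\Qlb)$, with $\rho_\pi^c\simeq\rho_\pi^\vee\otimes\epsilon^{1-n}$, that is unramified at every good place $w\mid v$ and satisfies there
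\[(\rho_\pi|_{W_{F_w}})^{\mathrm{ss}}\simeq r_{\pi_v}|_{W_{F_w}}\otimes|\cdot|^{(1-n)/2}=\pr\circ\,\tilde r_v|_{W_{F_w}}.\]
\end{theorem}

The regular case is older, and comes from the base change recalled in Theorem~\ref{basechange}. The general case is obtained from it by the following congruences.

Given a finite set of primes $S$, let $\T^S$ be the polynomial ring over $\Zl$ in variables $T_w$, where $w$ runs over the finite places of $F$ that are split over $F^+$ and do not lie above $S$. We view $T_w$ as the Hecke operator of $\mathrm{diag}(\varpi_w,1,\dots,1)\in\GL_n(F_w)$. If all finite places outside $S$ are good for $\pi$, then its eigenvalues define a homomorphism
\[\theta_\pi:\T^S\to\Zlb,\qquad\theta_\pi(T_w)=\tr\rho_\pi(\Frob_w).\]

\begin{theorem}[{\cite[Theorem I.3.1 and the proofs of Theorems 10.4.1 and 10.5.3]{GK}}]\label{congruences}
Let $\pi$ be as in Theorem~\ref{main}. For each $m\ge1$, there are a finite set $\Sigma_m$ of regular representations and a finite set of primes $S$, outside which all finite places are good for $\pi$ and for $\Sigma_m$, with the following property. The image $\T_m$ of
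\[(\theta_{\pi'})_{\pi'}:\T^S\to\prod_{\pi'\in\Sigma_m}\Zlb\]
is finite over $\Zl$, and $\theta_\pi\bmod\ell^m$ factors through a homomorphism $\varphi_m:\T_m\to\Zlb/\ell^m$.
\end{theorem}

\begin{remark}
These statements make no assertion about signs. We quote them in the generality in which \cite{BW} uses them, and add three comments on the references.
\begin{enumerate}
\item If $ab=0$, then $\pi$ is regular and one takes $\Sigma_m=\{\pi\}$.
\item The papers \cite{GK} and \cite{Sh} work with unitary similitude groups over $\Q$. By \cite[Theorem 1.1.1]{LS}, every cuspidal representation of the similitude group contains one of the unitary group, and every cuspidal representation of the unitary group arises in this way. A twist by a Hecke character of the similitude factor makes the extension of $\pi$ $C$-algebraic, and unramified at the primes where $F$ and $\pi$ are. The eigenvalues of the $T_w$ are unaffected.
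\item The paper \cite{GK} has a standing assumption that $\ell>2$. For $\ell=2$, we rely on the independent work of Pilloni--Stroh \cite[\S3]{PS}. Our own arguments are the same for all $\ell$.
\end{enumerate}
\end{remark}

\subsection{Polarisations and the Bella\"iche--Chenevier sign}

For a representation $s$ of $G_F$ on $V$, let $s^\perp$ be the representation $x\mapsto s(x^*)^t$ on $V^\vee$. Thus $s^\perp\simeq s$ if and only if $s^c\simeq s^\vee\otimes\epsilon^{1-n}$.

\begin{definition}
A \emph{polarisation} of $s$ is a non-degenerate bilinear form on $V$ such that $\langle xu,u'\rangle=\langle u,x^*u'\rangle$ for all $x\in\Qlb[G_F]$. Equivalently, $\langle gu,g^cu'\rangle=\epsilon(g)^{1-n}\langle u,u'\rangle$ for all $g\in G_F$.
\end{definition}

Choosing an orthonormal basis, we see that $s$ is odd if and only if it has a symmetric polarisation. If $s\simeq s^\perp$ is irreducible, then Schur's lemma shows that it has a polarisation that is unique up to scalars, and hence is symmetric or alternating. We say accordingly that $s$ has \emph{sign} $+1$ or $-1$.

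\begin{lemma}\label{even}
Let $\rho\simeq\rho^\perp$ be semisimple. If each irreducible constituent of sign $-1$ has even multiplicity, then $\rho$ is odd.
\end{lemma}

\begin{proof}
Constituents $s$ and $s^\perp$ have the same multiplicity. So $\rho$ is a direct sum of irreducible representations of sign $+1$ and of representations $s\oplus s^\perp$. The latter have the symmetric polarisation $\langle(u,\phi),(u',\phi')\rangle=\phi(u')+\phi'(u)$.
\end{proof}

Oddness in regular weight is a consequence of the next two theorems.

\begin{theorem}[{\cite[Corollaire 5.3]{La} if $F^+\ne\Q$, \cite{Sh} if $F^+=\Q$}]\label{basechange}
At almost all places, the base change of a regular $\pi$ agrees with an isobaric representation of $\GL_n(\A_F)$ with regular $C$-algebraic infinitesimal character. It is a sum of blocks
\[\Pi_0|\cdot|^{(m-1)/2}\boxplus\Pi_0|\cdot|^{(m-3)/2}\boxplus\dots\boxplus\Pi_0|\cdot|^{(1-m)/2},\]
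where $\Pi_0$ is cuspidal and $\Pi_0^c\simeq\Pi_0^\vee$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2]{BC}}]\label{BCsign}
Let $\Pi$ be a regular algebraic cuspidal representation of $\GL_k(\A_F)$ with $\Pi^c\simeq\Pi^\vee$, and let $\rho_\Pi$ be its Galois representation. On an irreducible constituent of $\rho_\Pi$, any bilinear form satisfying $\langle gu,g^cu'\rangle=\epsilon(g)^{1-k}\langle u,u'\rangle$ is symmetric.
\end{theorem}

\begin{corollary}\label{regular}
If $\pi$ is regular, then $\rho_\pi$ is odd.
\end{corollary}

\begin{proof}
Each cuspidal term in Theorem~\ref{basechange} gives a direct summand of $\rho_\pi$. Two terms of a block with opposite non-zero exponents give $s\oplus s^\perp$, which is odd. Consider a term $\Pi_0$ with exponent zero, on $\GL_k$. Let $\eta$ be a Hecke character of $F$ extending the quadratic character of $F/F^+$. Then $\Pi=\Pi_0\otimes\eta^{k-n}$ is as in Theorem~\ref{BCsign}. The summand is $\rho_\Pi\otimes\psi$, where $\psi$ corresponds to $(\eta|\cdot|^{-1/2})^{n-k}$. Since $\psi\psi^c=\epsilon^{k-n}$, this summand is stable under $\perp$ and, by Theorem~\ref{BCsign}, has no constituent of sign $-1$. It is odd by Lemma~\ref{even}.
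\end{proof}

\subsection{Lifting to the $C$-group}

One lemma deals with both the inert places and the real places. It restates the classical fact that an invertible matrix $A$ is determined up to congruence by $AA^{-t}$ (see \cite{HS}).

\begin{lemma}\label{rigid}
Let $\alpha,\beta\in\CU(\Qlb)$ lie above the same element $\gamma\notin G_F$. If $d(\alpha)=d(\beta)$ and $\alpha^2$ is conjugate to $\beta^2$, then $\alpha$ is conjugate to $\beta$.
\end{lemma}

\begin{proof}
We may assume that $\alpha^2=\beta^2$. As $d(\alpha)=d(\beta)$, we can write $\alpha=(A\Phi^{-1},\mu)\gamma$ and $\beta=(B\Phi^{-1},\mu)\gamma$ with the same $\mu$. By \eqref{square}, $AA^{-t}=BB^{-t}$, so $M=BA^{-1}$ satisfies $AM^t=AA^{-t}B^t=B=MA$. The invertible matrix $M$ has a square root $h$ that is a polynomial in $M$. Then $Ah^t=hA$, so $hAh^t=MA=B$. Now apply \eqref{conj}.
\end{proof}

The lift in the next proposition is the standard one of \cite[Lemma 2.1.1]{CHT} and \cite[\S8.3]{BG}, which is also used in \cite{BW}.

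\begin{proposition}\label{lift}
If $\rho_\pi$ is odd, then Theorem~\ref{main} holds for $\pi$.
\end{proposition}

\begin{proof}
Choose a basis in which $\rho_\pi(g^c)=\epsilon(g)^{1-n}\rho_\pi(g)^{-t}$. For $g\in G_F$, put
\[R_\pi(g)=(\mu^{n-1}\rho_\pi(g),\mu)g,\qquad\text{where }\mu^2=\epsilon(g).\]
This is the continuous homomorphism that corresponds to $(\rho_\pi,\epsilon)$ under $(\pr,d)$. The element $\tau=(\Phi^{-1},\sqrt{-1})c$ satisfies $\tau^2=1$ by \eqref{square}, and
\[\tau R_\pi(g)\tau^{-1}=(\mu^{1-n}\rho_\pi(g)^{-t},\mu)g^c=R_\pi(g^c).\]
So $R_\pi$ extends to $G_{F^+}=G_F\rtimes\langle c\rangle$ with $R_\pi(c)=\tau$. Since $d(\tau)=-1=\epsilon(c)$, we have (1).

Let $w\mid v$ be good and let $f=[F_w:F_v^+]$. As $F/F^+$, $\rho_\pi$ and $\epsilon$ are unramified there, so is $R_\pi$. Let $\alpha$ be $R_\pi(\Frob_v)$ with its unipotent part removed; this part is computed in $H\rtimes\Gal(F/F^+)$ and lies in $H$. Let $\beta=\tilde r_v(\Frob_v)$. Then $d(\alpha)=|\Frob_v|=d(\beta)$, and $\pr(\alpha^f)$ is conjugate to $\pr(\beta^f)$ by Theorem~\ref{existence}. Hence $\alpha^f$ is conjugate to $\beta^f$. This is (2) if $f=1$, and it gives (2) by Lemma~\ref{rigid} if $f=2$.

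Finally, let $c'$ be a complex conjugation at the real place $v$. By Lemma~\ref{rigid}, the involutions above $c'$ on which $d=-1$ form a single conjugacy class. It contains $R_\pi(c')$ by (1), and $(\Phi^{-1},\sqrt{-1})c'$ by \eqref{square}. Write $W_{\mathbf R}=\C^\times\sqcup j\C^\times$ and $\tilde r_v(z)=\lambda(z)\lambda'(\bar z)$ for $z\in\C^\times$. Here $\lambda$ and $\lambda'$ are cocharacters of $H$, because $\pi$ is $C$-algebraic. The element predicted by Buzzard--Gee is $\lambda(\sqrt{-1})\lambda'(\sqrt{-1})\tilde r_v(j)$. It is an involution \cite[\S2.3]{BG}, and its image under $d$ is $-1$ because $d\circ\tilde r_v$ sends $z$ to $z\bar z$ and $j$ to $1$. So it lies in the same class, which proves (3).
\end{proof}

\section{Pfaffians and trace identities}

\subsection{The criterion for oddness}

\begin{proof}[Proof of Theorem~\ref{criterion}]
Write $z=(x-x^*)(y-y^*)$. Suppose that $\rho$ is odd. In a suitable basis, $A=\rho(x-x^*)$ and $B=\rho(y-y^*)$ are skew-symmetric. Hence
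\[\det(1-X\rho(z))=\det(1-XAB)=\det\begin{pmatrix}XA&I\\-I&-B\end{pmatrix}\]
is the square of the Pfaffian of the skew-symmetric block matrix on the right. So the series \eqref{sqrt} is a polynomial of degree at most $n/2$, and $P_\rho(z)=0$.

Conversely, assume \eqref{identity}. For $x$ and $y$ supported on a given finite subset of $G_F$, the quantity $P_\rho(z)$ is a polynomial in their coefficients. As $\Zl$ is infinite, \eqref{identity} therefore holds for all $x,y\in\Qlb[G_F]$.

Let $r$ be an irreducible constituent of $\rho$ of sign $-1$ and multiplicity $e$. By Lemma~\ref{even}, it is enough to show that $e$ is even. Choose vectors $u,u'$ in the space of $r$ with $\langle u,u'\rangle=1$. Because the polarisation is alternating, the operators
\[N=\langle u,\cdot\,\rangle\,u,\qquad N'=\langle u',\cdot\,\rangle\,u'\]
are skew-adjoint. Their product $NN'=\langle u',\cdot\,\rangle\,u$ has rank one and trace $-1$.

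By the Jacobson density theorem, there are $x,y\in\Qlb[G_F]$ that act on $r$ as $N/2$ and $N'/2$, and as zero on every constituent $s\not\simeq r$. For such $s$, the representation $s^\perp$ is again a constituent other than $r$, so $x^*$ and $y^*$ also kill $s$. Thus $r(z)=NN'$ and $s(z)=0$. It follows that
\[\det(1-X\rho(z))=(1+X)^e,\qquad\text{so}\qquad 0=P_\rho(z)=\binom{e/2}{n}.\]
Hence $e/2\in\{0,1,\dots,n-1\}$, and $e$ is even.
\end{proof}

\subsection{Oddness in irregular weight}

\begin{lemma}\label{transfer}
Let $\pi$ be as in Theorem~\ref{main}, let $g_1,\dots,g_k\in G_F$, and let $Q\in\Ql[Y_1,\dots,Y_k]$. If the relation
\[Q\bigl(\tr\rho(g_1),\dots,\tr\rho(g_k)\bigr)=0\]
holds for $\rho=\rho_{\pi'}$ whenever $\pi'$ is regular, then it holds for $\rho=\rho_\pi$.
\end{lemma}

\begin{proof}
Scale $Q$ to have coefficients in $\Zl$. Fix $m$, and take $\Sigma_m$, $\T_m$ and $\varphi_m$ from Theorem~\ref{congruences}. Being finite over $\Zl$, the ring $\T_m$ is closed in $\prod_{\Sigma_m}\Zlb$, and $\varphi_m$ is locally constant. The continuous function $t=(\tr\rho_{\pi'})_{\pi'\in\Sigma_m}$ on $G_F$ sends $\Frob_w$ to the image of $T_w$. The places $w$ that occur have density one, so the Chebotarev density theorem gives
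\[t(G_F)\subset\T_m\qquad\text{and}\qquad\varphi_m\circ t=\tr\rho_\pi\bmod\ell^m.\]
By hypothesis, every coordinate of $Q(t(g_1),\dots,t(g_k))\in\T_m$ is zero. Applying $\varphi_m$, we find that $Q(\tr\rho_\pi(g_1),\dots,\tr\rho_\pi(g_k))\in\ell^m\Zlb$. As $m$ is arbitrary, this element is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $x,y\in\Zl[G_F]$. The powers of $z=(x-x^*)(y-y^*)$ lie in $\Zl[G_F]$, so $P_\rho(z)=0$ is a relation of the kind considered in Lemma~\ref{transfer}, with $Q$ and the $g_i$ independent of $\rho$. By Corollary~\ref{regular} and Theorem~\ref{criterion}, it holds for $\rho_{\pi'}$ whenever $\pi'$ is regular. Hence it holds for $\rho_\pi$. By Theorem~\ref{criterion} again, $\rho_\pi$ is odd, and Proposition~\ref{lift} completes the proof.
\end{proof}

\begin{remark}
The argument also shows that each constituent $r\simeq r^\perp$ of $\rho_\pi$ of odd multiplicity has sign $+1$. It does not produce the $\CU$-pseudocharacters modulo $\ell^m$ that \cite{BW} constructs on the way to Theorem~\ref{main}, since we pass to the $C$-group only in characteristic zero.
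\end{remark}

\end{document}
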